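\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\N}{\operatorname{N}}

\title[Surjectivity for some unicritical polynomials]{A short proof of arboreal surjectivity for some unicritical polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that for every odd prime $p$, the arboreal Galois representation of $(x-1)^p+2-\zeta_p$ over $\QQ(\zeta_p)$ maps onto the infinite iterated wreath product of cyclic groups of order $p$. This gives a short proof of the finite index theorem of Bush, Hindes and Looper, with index one, and confirms a conjecture of Hindes. One application of Artin reciprocity takes the place of all Diophantine estimates and machine computations.
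\end{abstract}
\maketitle

\section{Introduction}
Fix an odd prime $p$ and a primitive $p$th root of unity $\zeta_p$, and put $K=\QQ(\zeta_p)$. Given $\phi(x)=(x-\gamma)^p+c\in K[x]$ with separable iterates $\phi^n$, write $K_n(\phi)$ for the field generated over $K$ by the roots of $\phi^n$, and set
\[G_K(\phi):=\varprojlim_n\,\Gal(K_n(\phi)/K).\]
The Galois action commutes with the rotation $x\mapsto\gamma+\zeta_p(x-\gamma)$, which permutes each fiber of $\phi$ cyclically. Hence $\Gal(K_n(\phi)/K)$ is a subgroup of the $n$-fold wreath product $[C_p]^n$ of the cyclic group of order $p$, and $G_K(\phi)$ is a closed subgroup of $[C_p]^\infty=\varprojlim\,[C_p]^n$.

In degree two, the size of such groups has been studied since the work of Odoni~\cite{Odoni} and Stoll~\cite{Stoll}; see also~\cite{Jones,Stoll2}. In degree $p$, Bush, Hindes and Looper~\cite[Theorem 1.1]{BHL} proved for the polynomial $\varphi_p$ below that the index of $G_K(\varphi_p)$ in $[C_p]^\infty$ is at most an explicit constant $C(p)$, and that it equals one when $p=3,5,7$. Their bound rests on effective estimates for $S$-units, for $S$-integral points on superelliptic curves and for canonical heights, and the three small primes require separate computer-assisted arguments. Hindes~\cite{Hindes} later used a norm congruence to prove surjectivity whenever $2^{p-1}\not\equiv1\Mod{p^2}$, and he conjectured that this hypothesis can be dropped. For the remaining (Wieferich) primes, the Diophantine argument has, to our knowledge, remained the only proof that the index is even finite. Here we treat all primes at once:

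\begin{thm}\label{thm:main}
For every odd prime $p$, the polynomial
\[\varphi_p(x)=(x-1)^p+(2-\zeta_p)\]
satisfies $G_{\QQ(\zeta_p)}(\varphi_p)=[C_p]^\infty$. In particular, \textup{\cite[Theorem 1.1]{BHL}} holds with $C(p)=1$.
\end{thm}

The same proof applies to the conjugates of $\varphi_p$ proposed at the end of~\cite{BHL}; see Proposition~\ref{prop:conj}. We do not consider the quadratic family of~\cite[Theorem 1.2]{BHL}, which is a separate result.

As in~\cite{BHL}, which adapts a method of Jones~\cite{Jones}, the problem reduces to finding a prime that divides $\varphi_p^n(1)$ to an order prime to $p$. The irreducibility and coprimality arguments in this reduction are due to those authors, and we include them in full. Hindes's starting point is the congruence $\varphi_p^n(1)\equiv2-\zeta_p$ modulo $(1-\zeta_p)^p$. We use in addition that, for $n\geq2$, this congruence \emph{fails} modulo $(1-\zeta_p)^{p+1}$. The prime $(1-\zeta_p)$ is therefore inert in the extension generated by a $p$th root of $\varphi_p^n(1)/(2-\zeta_p)$. However, if the desired prime divisor did not exist, then only divisors of $2-\zeta_p$ could ramify, and the trivial congruence $\zeta_p-1\equiv1\Mod{2-\zeta_p}$ would force $(1-\zeta_p)$ to split. This last step uses the Artin reciprocity law, our only tool beyond Kummer theory and basic algebraic number theory.

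\section{Main arguments}
Let $\phi(x)=(x-\gamma)^p+c$ with $\gamma,c\in\OK$, write $K_n=K_n(\phi)$ and $K_0=K$, and let $\alpha_1,\dots,\alpha_m$ be the roots of $\phi^{n-1}$, where $m=p^{n-1}$. The roots of $\phi^n$ are the numbers $\gamma-\zeta_p^j\sqrt[p]{c-\alpha_i}$, so $H_n:=\Gal(K_n/K_{n-1})$ has order at most $p^m$. Call $H_n$ \emph{maximal} if equality holds. By Kummer theory, this means that the $c-\alpha_i$ are independent in $K_{n-1}^*/(K_{n-1}^*)^p$. Since $[C_p]^n$ has order $p^{1+p+\dots+p^{n-1}}$, we have $G_K(\phi)=[C_p]^\infty$ as soon as every $H_n$ is maximal.

Our first lemma and its proof are of a standard type; compare~\cite[Theorem 3.3]{Jones}, \cite{HJM} and~\cite[Theorem 3.1]{JKMT}.

\begin{lem}\label{lem:max}
Let $n\geq2$, and assume that $\phi^{n-1}$ is irreducible over $K$. If some prime $\fq$ of $K$ satisfies
\[v_\fq(\phi^n(\gamma))\not\equiv0\Mod{p}\qquad\text{and}\qquad\fq\nmid p\,\phi(\gamma)\phi^2(\gamma)\cdots\phi^{n-1}(\gamma),\]
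then $H_n$ is maximal.
\end{lem}
\begin{proof}
The derivative of $\phi^{n-1}$ is $p^{n-1}\prod_{k=0}^{n-2}(\phi^k(x)-\gamma)^{p-1}$. Modulo $\fq$, a multiple root $r$ of $\phi^{n-1}$ would thus satisfy $\phi^k(r)=\gamma$ for some $0\leq k\leq n-2$, giving $\phi^{n-1-k}(\gamma)=0$, contrary to hypothesis. So $\fq$ does not divide the discriminant of $\phi^{n-1}$. It is therefore unramified in $K_{n-1}$, and the $\alpha_i$ are distinct modulo any prime $\fQ$ of $K_{n-1}$ above $\fq$. Since
\[\prod_{i=1}^m(c-\alpha_i)=\phi^{n-1}(c)=\phi^n(\gamma),\]
the prime $\fQ$ divides exactly one of the $c-\alpha_i$, and it does so to the order $v_\fq(\phi^n(\gamma))$. By irreducibility, for each $i$ there is a conjugate $\fQ_i$ of $\fQ$ for which this factor is $c-\alpha_i$. If $\prod_j(c-\alpha_j)^{e_j}$ is a $p$th power in $K_{n-1}$, then taking valuations at $\fQ_i$ gives $p\mid e_i$ for every $i$.
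\end{proof}

Now let $\fp=(1-\zeta_p)$, so that $p\OK=\fp^{p-1}$ and $\OK/\fp=\mathbb{F}_p$. Every generator $\lambda$ of $\fp$ satisfies
\begin{equation}\label{eq:wilson}
\frac{p}{\lambda^{p-1}}=\Big(\frac{1-\zeta_p}{\lambda}\Big)^{p-1}\;\prod_{j=1}^{p-1}\frac{1-\zeta_p^j}{1-\zeta_p}\equiv(p-1)!\equiv-1\Mod{\fp}.
\end{equation}
As $K$ has no real places, the Artin reciprocity law~\cite[Theorem 8.2]{Cox} gives the following:
\begin{quote}\itshape
For every finite abelian extension $L/K$ there is a nonzero ideal $\fm\subseteq\OK$, whose prime factors are exactly the primes that ramify in $L$, such that the Artin symbol of $x\OK$ is trivial for all nonzero $x\in\OK$ with $x\equiv1\Mod{\fm}$.
\end{quote}
Here the Artin symbol is the multiplicative extension to ideals of the map sending an unramified prime $\fq$ to its Frobenius element $\Frob_\fq\in\Gal(L/K)$.

\begin{lem}\label{lem:key}
Let $\lambda$ be a generator of $\fp$, and let $a\in\OK$ satisfy $v_\fp(a-1-\lambda)=p$. Then $v_\fq(a)\not\equiv0\Mod{p}$ for some prime $\fq$ of $K$.
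\end{lem}
\begin{proof}
Put $b=a/(1+\lambda)$ and $L=K(\sqrt[p]{b})$. By hypothesis $b=1+\lambda^pu$ with $v_\fp(u)=0$, and $L$ is generated by a root of
\[\frac{(1+\lambda X)^p-b}{\lambda^p}=X^p+\sum_{j=1}^{p-1}\binom{p}{j}\lambda^{j-p}X^j-u.\]
The coefficient of $X^j$ in the sum has valuation $j-1$ at $\fp$. By~\eqref{eq:wilson}, the reduction modulo $\fp$ is therefore the Artin--Schreier polynomial $X^p-X-\bar{u}$, which is irreducible over $\mathbb{F}_p$ because $\bar u\neq0$. Hence $L/K$ is cyclic of degree $p$ and $\fp$ is inert in $L$; that is, $\fp$ is unramified and $\Frob_\fp$ has order $p$.

Let $\fm$ be the ideal attached to $L/K$ by the reciprocity law, and let $k=\N(\fm)$ be its absolute norm. Then $p\nmid k$, since $\fp\nmid\fm$. Suppose that all valuations of $a$ are divisible by $p$, and let $\fq^e$ be a prime power dividing $\fm$, with $e\geq1$. The prime $\fq\neq\fp$ ramifies in $K(\sqrt[p]{b})$, so $v_\fq(b)\not\equiv0\Mod{p}$, and thus $\fq$ divides $1+\lambda$. In other words, $-\lambda$ lies in the kernel of $(\OK/\fq^e)^*\to(\OK/\fq)^*$, whose order $\N(\fq)^{e-1}$ divides $k$. It follows that
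\[(-\lambda)^k\equiv1\Mod{\fm}.\]
Since $(-\lambda)^k$ generates $\fp^k$, reciprocity gives $\Frob_\fp^k=1$. This contradicts $p\nmid k$.
\end{proof}

\begin{rmk}
The facts about primes in Kummer extensions used above are classical~\cite[\S39]{Hecke}. Lemma~\ref{lem:key} itself is in the spirit of the supplement to the $p$th power reciprocity law for $1-\zeta_p$ (see~\cite{AH}), but dividing by $1+\lambda$ removes any need for an explicit formula.
\end{rmk}

The theorem follows by applying these two lemmas to the critical orbit of $\varphi_p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\lambda=1-\zeta_p$, so that $\varphi_p(x)=(x-1)^p+1+\lambda$. Then $\varphi_p(0)=\varphi_p(\lambda)=\lambda$ and $\varphi_p(x)\equiv x^p\Mod{\fp}$. Thus for every $n\geq1$ we have $\varphi_p^n(0)=\lambda$, and $\varphi_p^n$ is Eisenstein at $\fp$, hence irreducible. In particular, $H_1$ is maximal.

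The numbers $a_n=\varphi_p^n(1)$ satisfy $a_1=1+\lambda$ and
\[a_n=1+\lambda+(a_{n-1}-1)^p.\]
By induction $v_\fp(a_n-1)=1$ for all $n\geq1$, and so $v_\fp(a_n-1-\lambda)=p$ for all $n\geq2$. Fix $n\geq2$. Lemma~\ref{lem:key} provides a prime $\fq$ dividing $a_n$ to an order prime to $p$, and $\fq\neq\fp$ because $a_n\equiv1\Mod{\fp}$. If $\fq$ divided $a_k$ for some $1\leq k<n$, then
\[0\equiv a_n=\varphi_p^{n-k}(a_k)\equiv\varphi_p^{n-k}(0)=\lambda\Mod{\fq},\]
which is impossible. Lemma~\ref{lem:max} now shows that $H_n$ is maximal.
\end{proof}

\section{Appendix: Surjectivity and Conjugation}
The appendix of~\cite{BHL} introduces a family of conjugates of $\varphi_p$ by translations, proves that their iterates are irreducible, and suggests that the finite index theorem should extend to them. Because Lemma~\ref{lem:key} allows any generator of $\fp$, we obtain surjectivity for this whole family.

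\begin{prop}\label{prop:conj}
For every odd prime $p$ and every $2\leq i\leq p$, the polynomial
\[\varphi_{(p,i)}(x)=(x-\zeta_p^i)^p+(1+\zeta_p^i-\zeta_p)\]
satisfies $G_{\QQ(\zeta_p)}(\varphi_{(p,i)})=[C_p]^\infty$.
\end{prop}
\begin{proof}
Write $\phi=\varphi_{(p,i)}$ and $\gamma=\zeta_p^i$. We have $\phi(x)\equiv x^p\Mod{\fp}$ and $\phi^n(0)=\gamma-\zeta_p$ for all $n\geq1$. Since $\gamma\neq\zeta_p$, this number generates $\fp$. So every iterate is Eisenstein, and $H_1$ is maximal.

Now set $\lambda=\gamma^{-1}(1-\zeta_p)$ and $a_n=\gamma^{-1}\phi^n(\gamma)$. Then $a_1=1+\lambda$ and
\[a_n=1+\lambda+\gamma^{-1}(a_{n-1}-1)^p,\]
so that $v_\fp(a_n-1-\lambda)=p$ for $n\geq2$ by the same induction as before. For such $n$, Lemma~\ref{lem:key} yields a prime $\fq\neq\fp$ dividing $\phi^n(\gamma)$ to an order prime to $p$. It divides no $\phi^k(\gamma)$ with $1\leq k<n$, as it would then divide $\phi^{n-k}(0)=\gamma-\zeta_p$. Hence $H_n$ is maximal by Lemma~\ref{lem:max}.
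\end{proof}

\end{document}
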